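\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cT}{{\mathcal T}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cML}{{\mathcal M\mathcal L}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hyp}{{\mathbb H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A short proof that landslides limit to earthquakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonsante, Mondello and Schlenker proved that their landslide flow on
$\cT\times\cT$ degenerates to the earthquake flow when the second metric tends
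to the Thurston boundary. We give a proof which takes place in the hyperbolic
plane. The velocity of the landslide at $(h,h^\star)$ is half the infinitesimal
earthquake along some measured lamination $\mu$, and two integrations by parts
show that $0\leq\ell_{h^\star}-\iota(\mu,\bullet)\leq\ell_h$. The theorem then
follows from Gronwall's lemma. We also recover the convergence of distances and
the convergence of complex landslides to complex earthquakes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $S$ is a closed oriented surface of genus at least $2$, with
Teichm\"uller space $\cT$ and space of measured laminations $\cML$. We write
$\ell_h(\gamma)$ for the length of the $h$-geodesic homotopic to a closed curve
$\gamma$, and $\iota$ for the intersection number. The left earthquake flow
along $\mu\in\cML$ is $t\mapsto E_{t\mu}$, and $e_\mu$ is the vector field on
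$\cT$ which generates it.

\subsection{The landslide flow}

By the theorem of Labourie \cite{labourie} and Schoen \cite{schoen} on minimal
Lagrangian maps, each point of $\cT\times\cT$ is represented, uniquely up to a
common isotopy, by hyperbolic metrics $h$ and $h^\star=h(b\bullet,b\bullet)$,
where $b$ is positive and self-adjoint for $h$, $\det b=1$, and $d^\nabla b=0$
for the Levi-Civita connection $\nabla$ of $h$. Pairs of metrics will always be
{\it normalized} in this way. With $J$ the complex structure of $h$, put
$$ \beta_\theta=\cos(\theta/2)\Id+\sin(\theta/2)Jb~,\qquad
h_\theta=h(\beta_\theta\bullet,\beta_\theta\bullet)~. $$
The {\it landslide flow} of Bonsante, Mondello and Schlenker \cite{BMS} is the
circle action
$$ L_{e^{i\theta}}(h,h^\star)=(h_\theta,h_{\theta+\pi})~. $$

\subsection{Earthquakes as limits of landslides}

Our purpose is to give a simple proof of the main theorem of \cite{BMS}, the
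one which makes $L$ an extension of the earthquake flow.

\begin{theorem}[Bonsante, Mondello, Schlenker]\label{tm:limit}
Let $h_n\to h$ in $\cT$. Let $h_n^\star\in\cT$, $\theta_n>0$ and
$\lambda\in\cML$ satisfy
\begin{equation}\label{eq:hyp}
\theta_n\ell_{h_n^\star}(\gamma)\to\iota(\lambda,\gamma)
\quad\text{for every simple closed curve }\gamma~,
\end{equation}
and set $(h_n^1(t),h_n^2(t))=L_{e^{it\theta_n}}(h_n,h_n^\star)$. Then, locally
uniformly in $t\in\R$,
$$ h_n^1(t)\to E_{t\lambda/2}(h)\qquad\text{and}\qquad
\theta_n\ell_{h_n^2(t)}(\gamma)\to\iota(\lambda,\gamma) $$
for every simple closed curve $\gamma$.
\end{theorem}

Theorem 1.12 of \cite{BMS} is the case $h_n=h$, $t=1$. We deduce Theorem
\ref{tm:limit} from an inequality for a single pair of metrics. Recall that
every tangent vector to $\cT$ is an infinitesimal earthquake.

\begin{theorem}\label{tm:estimate}
Let $h,h^\star\in\cT$, and let $\mu\in\cML$ be defined by
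$\frac{d}{d\theta}h_\theta|_{\theta=0}=\frac12e_\mu(h)$ in $T_h\cT$. Then, for
every closed curve $\gamma$,
$$ \iota(\mu,\gamma)\leq\ell_{h^\star}(\gamma)\leq
\iota(\mu,\gamma)+\ell_h(\gamma)~. $$
\end{theorem}

After multiplication by $\theta_n$ the error term $\ell_h$ becomes negligible.
So the curves $h_n^1$ nearly solve the differential equation of the earthquake
along $\lambda/2$, and this is enough to conclude.

\subsection{Distances and complex landslides}

Two companion results, Theorems 1.13 and 6.1 of \cite{BMS}, require little
extra work. The first concerns normalized metrics rather than their isotopy
classes. We state it in the universal cover $\Hyp^2$ of $(S,h)$, where
$\tilde\lambda$ is the lift of the $h$-geodesic realization of $\lambda$ and
$[p,q]$ is the $h$-geodesic segment.

\begin{theorem}[\cite{BMS}]\label{tm:distances}
Let $(h,h_n^\star)$ be normalized pairs satisfying \eqref{eq:hyp}. Then
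$\theta_nd_{h_n^\star}(p,q)\to\iota(\tilde\lambda,[p,q])$, locally uniformly
for $p,q\in\Hyp^2$ outside the support of $\tilde\lambda$.
\end{theorem}

For the second, let $\cP$ be the space of complex projective structures on $S$.
Given $s\geq0$, consider the equivariant immersion $\sigma:\tilde S\to\Hyp^3$
with induced metric $\cosh^2(s/2)h$ whose oriented unit normal $\nu$ satisfies
$d\nu=\tanh(s/2)\,d\sigma\circ b$. The endpoints of the rays directed by $\nu$
give the developing map of a structure $SGr_s(h,h^\star)\in\cP$. The {\it
complex landslide}, written $P'$ in \cite{BMS}, is
$$ P_{t+is}(h,h^\star)=SGr_s(L_{e^{-it}}(h,h^\star))~. $$
Let $Gr$ denote projective grafting.

\begin{theorem}[\cite{BMS}]\label{tm:complex}
If \eqref{eq:hyp} holds, then
$P_{\theta_nz}(h,h_n^\star)\to Gr_{s\lambda/2}(E_{-t\lambda/2}(h))$ in $\cP$
for every $z=t+is$ with $s\geq0$.
\end{theorem}

The extension of the Earthquake Theorem and the action on the universal
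Teichm\"uller space, also obtained in \cite{BMS}, are independent of these
statements and are not discussed here.

\subsection{Relations to earlier work}

The only previous proof of Theorem \ref{tm:limit} that we know is in
\cite[Section 6]{BMS}. It shows that constant curvature surfaces converge to
pleated surfaces, first in a sequence of hyperbolic ends, controlled through
their de Sitter duals, and then in a sequence of anti-de Sitter spacetimes. The
bending lamination is identified by means of the foliations of Barbot, B\'eguin
and Zeghib \cite{BBZ} and of Belraouti's results on initial singularities (see
\cite{belraouti2}). None of this is used below. Our proof relies only on the
classical facts about laminations and earthquakes listed in Section
\ref{ssc:classical}.

Several ingredients are borrowed from flat Lorentzian geometry. The map $Y$ of
Section \ref{sc:background} is due to Mess \cite{mess}. The map $X$ and its
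cocycle are studied by Bonsante and Seppi \cite{BS1}. Lemma \ref{lm:max} is a
barrier estimate of a familiar kind, see \cite{BBZ,BS2}, and \cite{BMS} has
analogs of it in curved spaces. The inequalities of Theorem \ref{tm:estimate}
could also be extracted from \cite{BBZ} and from Belraouti's paper
\cite{belraouti1}, which is the closest earlier work; see Section
\ref{sc:remarks}. Filling the gaps of a lamination with asymptotic geodesics is
a standard device going back to Thurston. Lemma \ref{lm:complex} is close to
the proofs by Bonsante and El Emam \cite{BE} and by Kobayashi \cite{kobayashi}
that complex landslides are holomorphic. As far as we know, what is new is the
direct proof of Theorem \ref{tm:estimate} and the reduction of the three limit
theorems to that infinitesimal comparison.

\subsection{Content of the paper}

Section \ref{sc:background} describes the velocities of the two flows. Section
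\ref{sc:estimate} compares them and proves Theorem \ref{tm:estimate}. Theorems
\ref{tm:limit} and \ref{tm:distances} are proved in Section \ref{sc:limit}, and
Theorem \ref{tm:complex} in Section \ref{sc:complex}. Section \ref{sc:remarks}
comments on the estimate.

\section{Infinitesimal earthquakes and landslides}\label{sc:background}

\subsection{Notations}

We view $\Hyp^2$ as the future sheet of $\la x,x\ra=-1$ in $\R^{2,1}$ and write
$(S,h)=\Hyp^2/\Gamma$. We fix $o\in\Hyp^2$, and use the same name for a tensor
on $S$ and for its lift. Each geodesic is the trace of a plane $W^\perp$, with
$W$ a unit spacelike vector. Two distinct geodesics are disjoint exactly when
$|\la W,W'\ra|\geq1$.

For $w\in T_x\Hyp^2=x^\perp$, let $\sT_x(w)\in\mathfrak{so}(2,1)$ be the
infinitesimal translation which sends $x$ to $w$ and $x^\perp$ into $\R x$. The
Lorentzian cross product gives an equivariant isomorphism
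$\Lambda:\R^{2,1}\to\mathfrak{so}(2,1)$ such that $\Lambda(w)=\sT_x(Jw)$
whenever $w\in x^\perp$. It identifies $T_h\cT$ with $H^1(\Gamma,\R^{2,1})$:
the velocity of a path of holonomies $\rho_t$ with $\rho_0(\gamma)=\gamma$ is
the class of the cocycle $\tau$ given by
$\Lambda(\tau(\gamma))=\dot\rho_0(\gamma)\gamma^{-1}$.

\subsection{Laminations and earthquakes}\label{ssc:classical}

We use the following parts of Thurston's theory, see \cite{FLP,CB,bonahon}. A
subset of $\cT$ on which the length of each simple closed curve is bounded is
relatively compact. No function $\iota(\lambda,\bullet)$ is a positive multiple
of a function $\ell_h$. Convergence in $\cML$ is equivalent to convergence of
the intersection numbers with simple closed curves, and also to weak
convergence of the lifts, seen as measures on the space of geodesics of
$\Hyp^2$. A geodesic lamination on $S$ has zero area, and is contained in one
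whose complementary regions are ideal triangles.

We also need three results of Kerckhoff.
\begin{itemize}
\item[(K1)] Each vector field $e_\mu$ is smooth, and $e_\mu(h)$ is continuous
in $(\mu,h)$ \cite{K85}.
\item[(K2)] Each vector in $T_h\cT$ equals $e_\mu(h)$ for a unique
$\mu\in\cML$ \cite[Proposition 2.6]{K85}.
\item[(K3)] The derivative of the length of $\gamma$ along $e_\mu$ is at most
$\iota(\mu,\gamma)$ in absolute value, by the cosine formula \cite{K83}.
\end{itemize}

Given $\mu\in\cML$, define $Y:\Hyp^2\to\R^{2,1}$ by
\begin{equation}\label{eq:Y}
Y(x)=\frac12\int\big(\sgn\la W,x\ra-\sgn\la W,o\ra\big)\,W\,d\tilde\mu~.
\end{equation}
The integral is over the leaves $W^\perp$ of $\tilde\mu$, and $\sgn0=0$. The
sign of $W$ is immaterial, and only the leaves meeting $[o,x]$ contribute. The
map $Y$ is constant on each leaf and on each complementary region. Along a
transverse geodesic segment, $dY=W\,d\tilde\mu$ with $W$ pointing forward.
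Moreover $Y(\gamma x)=\gamma Y(x)+Y(\gamma o)$ for $\gamma\in\Gamma$, and the
cocycle $\gamma\mapsto Y(\gamma o)$ represents $e_\mu(h)$, see \cite{EM,mess}.
(It adds up the infinitesimal left translations $\Lambda(W)$ along the leaves
between $o$ and $\gamma o$.)

\subsection{The cyclic property}

For completeness we recall from \cite[Section 3]{BMS} why $L$ is a flow. The
operator $Jb$ has trace $0$ and determinant $1$, so
$\beta_\theta=\exp(\theta Jb/2)$ and $\det\beta_\theta=1$. Since
$d^\nabla\beta_\theta=0$, the connection $\beta_\theta^{-1}\nabla\beta_\theta$
is torsion-free. It is therefore the Levi-Civita connection of $h_\theta$,
whose curvature is then $-1/\det\beta_\theta=-1$.

The operator $b_\theta=\beta_\theta^{-1}b\beta_\theta$ is positive and
self-adjoint for $h_\theta$, with determinant $1$. The identity
$b\beta_\theta=-J\beta_{\theta+\pi}$ shows that it satisfies the Codazzi
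equation for $h_\theta$ and that
$h_\theta(b_\theta\bullet,b_\theta\bullet)=h_{\theta+\pi}$. So
$(h_\theta,h_{\theta+\pi})$ is normalized. The complex structure of $h_\theta$
is $J_\theta=\beta_\theta^{-1}J\beta_\theta$, hence $J_\theta b_\theta=Jb$.
Thus the new pair has the same operators $\beta$ as the old one, and
$L_{e^{i\theta'}}\circ L_{e^{i\theta}}=L_{e^{i(\theta+\theta')}}$.

\subsection{The velocity of a landslide}

\begin{lemma}\label{lm:X}
Let $h,h^\star,\mu$ be as in Theorem \ref{tm:estimate}. There is a smooth map
$X:\Hyp^2\to\R^{2,1}$ such that $dX=b$ and
$(X-Y)(\gamma x)=\gamma(X-Y)(x)$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Let $\dev_\theta:\Hyp^2\to\Hyp^2$ be a developing map of $h_\theta$, with
holonomy $\rho_\theta$. Let $g_\theta(x)$ be the isometry which sends $x$ to
$\dev_\theta(x)$ and $\beta_\theta v$ to $d\,\dev_\theta(v)$ for all
$v\in x^\perp$. We normalize $\dev_\theta$ by $g_\theta(o)=1$. Then
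\begin{equation}\label{eq:frame}
g_\theta^{-1}dg_\theta(v)=\sT_x(\beta_\theta v-v)~,\qquad
g_\theta(\gamma x)=\rho_\theta(\gamma)g_\theta(x)\gamma^{-1}~.
\end{equation}
The second identity is clear. For the first, differentiating
$g_\theta(x)x=\dev_\theta(x)$ shows that $g_\theta^{-1}dg_\theta(v)$ sends $x$
to $\beta_\theta v-v$. It sends $x^\perp$ into $\R x$ because $\dev_\theta$
pulls back $\nabla$ to $\beta_\theta^{-1}\nabla\beta_\theta$.

We have $g_0=1$. Define $X$ by
$\Lambda(X)=2\,\partial_\theta g_\theta|_{\theta=0}$. Differentiating
\eqref{eq:frame} at $\theta=0$ gives $dX=b$ and
$X(\gamma x)=\gamma X(x)+\tau(\gamma)$, where $\tau$ represents
$2\frac{d}{d\theta}h_\theta|_{\theta=0}=e_\mu(h)$. So $\tau$ differs from the
cocycle of $Y$ by a coboundary, which we remove by adding a constant to $X$.
\end{proof}

\section{The comparison of lengths and intersection numbers}\label{sc:estimate}

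This section proves Theorem \ref{tm:estimate}. We fix $h,h^\star,\mu$ and the
maps $X,Y$ of Lemma \ref{lm:X}.

\subsection{A maximum principle}

\begin{lemma}\label{lm:max}
For all $x,y\in\Hyp^2$,
\begin{align}
\la X(y)-Y(x),x\ra&\leq0~,\label{eq:A}\\
\la X(x)-Y(y),x\ra&\geq-1~.\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
For fixed $x$, both $\la X(y),x\ra$ and $\la Y(y),x\ra$ are largest at $y=x$.
For $Y$ this is visible in \eqref{eq:Y}. For $X$, along a unit speed geodesic
$a$ running towards $x$, the derivative of $\la X(a),x\ra$ is
$\sinh(d_h(a,x))\la b\dot a,\dot a\ra\geq0$. It is therefore enough to show
that
$$ f(x)=\la Y(x)-X(x),x\ra $$
takes values in $[0,1]$. This function is $\Gamma$-invariant. It is continuous
by \eqref{eq:Y}, since $\la W,x\ra\sgn\la W,x\ra=|\la W,x\ra|$. So it attains
its extrema.

For a unit speed geodesic $a$ with $a(0)=x$, the function
$\varphi(t)=\la Y(x)-X(a(t)),a(t)\ra$ satisfies
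$$ \varphi\leq f\circ a~,\qquad\varphi(0)=f(x)~,\qquad
\ddot\varphi=\varphi-\la b\dot a,\dot a\ra~. $$
If $f$ is maximal at $x$, then $\ddot\varphi(0)\leq0$. Since $\det b=1$, we can
choose $a$ with $\la b\dot a,\dot a\ra\leq1$ at $x$, and we get $f(x)\leq1$. If
$f$ is minimal at $x$, let $a$ be the leaf of $\tilde\mu$ through $x$, or any
geodesic through $x$ if there is no such leaf. Then $\varphi=f\circ a$ near
$0$, so $\ddot\varphi(0)\geq0$ and $f(x)\geq0$.
\end{proof}

\subsection{Two vector fields along a segment}\label{ssc:fields}

Enlarge the support of $\mu$ to a lamination whose complementary regions are
ideal triangles, and let $\hat\mu\subset\Hyp^2$ be its lift. Take distinct
points $p,q\notin\hat\mu$ such that $[p,q]\cap\hat\mu$ has zero length. Such
pairs are dense, by Fubini's theorem in polar coordinates about $p$. Let
$$ a:[0,l]\to\Hyp^2~,\qquad c:[0,l^\star]\to\Hyp^2 $$
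be the unit speed geodesics from $p$ to $q$ for $h$ and for $h^\star$
respectively. We construct two unit vector fields along $a$, one from $h^\star$
and one from $\mu$.

\begin{lemma}\label{lm:V}
The unit vector $V(s)=\frac{d}{ds}X(c(s))=b\dot c(s)$ satisfies $\dot V=kc$ for
a function $k>0$ with $\int_0^{l^\star}k\,ds\leq l$. There is an increasing
diffeomorphism $t:[0,l^\star]\to[0,l]$ such that $V(s)$ is tangent to $\Hyp^2$
at $a(t(s))$.
\end{lemma}

\begin{proof}
The Levi-Civita connection of $h^\star$ is $b^{-1}\nabla b$. So $V$ is
$\nabla$-parallel along $c$, that is, $\dot V=kc$ for some function $k$.
Differentiating $\la V,c\ra=0$ gives $k=\la b\dot c,\dot c\ra>0$. As
$\la c,x\ra\leq-1$, the function $\la V(s),x\ra$ is strictly decreasing for
each $x\in\Hyp^2$. Hence
$$ \la V(s),p\ra\leq0\leq\la V(s),q\ra~, $$
with equality on the left only for $s=0$, and on the right only for
$s=l^\star$. So the geodesic $V(s)^\perp$ crosses $[p,q]$ transversely at a
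single point $a(t(s))$, where $0<\la V,\dot a\ra\leq1$. Differentiating
$\la V(s),a(t(s))\ra=0$ we obtain
$$ \la V,\dot a\ra\,\frac{dt}{ds}=-k\la c,a\ra\geq k~. $$
Thus $dt/ds\geq k>0$, which proves the remaining assertions.
\end{proof}

\begin{lemma}\label{lm:W}
There is a Lipschitz field of unit vectors $W(t)\in T_{a(t)}\Hyp^2$, equal to
the forward normal of the leaf whenever $a(t)\in\hat\mu$, such that for almost
every $t$
$$ \la X(y)-Y(a(t)),\dot W(t)\ra\leq0\qquad\text{for all }y\in\Hyp^2~. $$
\end{lemma}

\begin{proof}
Let $\Delta$ be a complementary triangle of $\hat\mu$ which meets $[p,q]$. The
segment crosses at most two of its sides. Choose a vertex $\xi$ of $\Delta$
which belongs to all the crossed sides and is not an endpoint of the geodesic
extending $a$. (The last condition is automatic if some side is crossed.)
Through each $a(t)\in\Delta$ draw the geodesic ending at $\xi$, and through
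each $a(t)\in\hat\mu$ draw the leaf. These geodesics are pairwise disjoint:
those drawn for $\Delta$ are asymptotic to one another and to the crossed sides
of $\Delta$, which separate them from the rest. Let $W(t)$ be their forward
unit normals.

Write $W=\sin\phi\,\dot a+\cos\phi\,N$, where $N$ is a constant unit normal to
$a$ and $0<\phi<\pi$. For two parameters $t,t'$,
$$ \la W(t),W(t')\ra=\cos(\phi-\phi')+\sin\phi\sin\phi'\,(\cosh(t-t')-1)>-1~. $$
By disjointness this product is at least $1$. Hence
$1-\cos(\phi-\phi')\leq\cosh(t-t')-1$, and $W$ is Lipschitz.

For almost every $t$, the point $a(t)$ lies in some triangle $\Delta$. Regard
its chosen vertex $\xi$ as a future null vector. Then $\dot W$ is orthogonal to
$W$ and to $\xi$, so it is a multiple of $\xi$. The multiple is positive,
because $\la\dot W,a\ra=-\la W,\dot a\ra<0$. By \eqref{eq:A},
$\la X(y)-Y(a(t)),x\ra\leq0$ for all $x\in\Delta$. The lemma follows, since
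$\xi$ is a limit of positive multiples of points of $\Delta$.
\end{proof}

\subsection{Proof of Theorem \ref{tm:estimate}}

Let $\delta(x)$ be the norm of the orthogonal projection of $X(x)-Y(x)$ to
$T_x\Hyp^2$. By Lemma \ref{lm:X}, $\delta$ is $\Gamma$-invariant.

\begin{prop}\label{pr:segments}
For all $p,q$ outside the support of $\tilde\mu$,
$$ -\delta(p)-\delta(q)\ \leq\ d_{h^\star}(p,q)-\iota(\tilde\mu,[p,q])\ \leq\
d_h(p,q)+\delta(p)+\delta(q)~. $$
\end{prop}

\begin{proof}
All the terms are continuous away from the support, so we may take $p,q$ as in
Section \ref{ssc:fields}. Put $m=\iota(\tilde\mu,[p,q])$. Using Lemma
\ref{lm:V}, regard $s$, $c$ and $V$ as functions of $t\in[0,l]$. Then $V$ and
$W$ are unit vectors in the same Euclidean plane $T_{a(t)}\Hyp^2$, so that
$\la V,W\ra\leq1$. The function $Z=X(c)-Y(a)$ has bounded variation, and
$$ dZ=V\,ds-W\,d\tilde\mu~. $$
We integrate by parts against the Lipschitz functions $W$ and $V$:
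\begin{align*}
\big[\la Z,W\ra\big]_0^l&=\int\la V,W\ra\,ds-m+\int\la Z,\dot W\ra\,dt
\ \leq\ l^\star-m~,\\
\big[\la Z,V\ra\big]_0^l&=l^\star-\int\la V,W\ra\,d\tilde\mu+\int\la Z,c\ra\,k\,ds
\ \geq\ l^\star-m-l~.
\end{align*}
The first line uses Lemma \ref{lm:W}. The second uses \eqref{eq:B} and
$\int k\,ds\leq l$. Since $a$ and $c$ have the same endpoints, both left-hand
sides are at most $\delta(p)+\delta(q)$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:estimate}]
Given $\gamma\in\Gamma$, apply the proposition with $q=\gamma^jp$. As
$j\to\infty$, the quantities $d_{h^\star}(p,q)$, $d_h(p,q)$ and
$\iota(\tilde\mu,[p,q])$ differ by bounded amounts from
$j\ell_{h^\star}(\gamma)$, $j\ell_h(\gamma)$ and $j\iota(\mu,\gamma)$, while
$\delta(q)=\delta(p)$. Divide by $j$ and pass to the limit.
\end{proof}

\section{Convergence to the earthquake flow}\label{sc:limit}

From now on we assume \eqref{eq:hyp}. Notice that $\theta_n\to0$. Otherwise a
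subsequence of $(h_n^\star)$ with $\theta_n$ bounded away from $0$ would
converge in $\cT$, and $\iota(\lambda,\bullet)$ would be a positive multiple of
a hyperbolic length spectrum.

\subsection{Proof of Theorem \ref{tm:limit}}

Let $t$ range over a compact interval containing $0$. Let $\mu_n(t)$ be the
lamination attached by Theorem \ref{tm:estimate} to the pair
$(h_n^1(t),h_n^2(t))$, and let $\lambda_n(t)=\theta_n\mu_n(t)$. Since $L$ is a
flow,
\begin{equation}\label{eq:ode}
\frac{d}{dt}h_n^1(t)=\frac12\,e_{\lambda_n(t)}(h_n^1(t))~.
\end{equation}

Fix a simple closed curve $\gamma$. By (K3) and the first inequality of Theorem
\ref{tm:estimate}, along any landslide and for every $\theta$ we have
$|\frac{d}{d\theta}\ell_{h_\theta}(\gamma)|\leq\frac12\ell_{h_{\theta+\pi}}(\gamma)$.
Apply this at $t\theta_n$ and at $t\theta_n+\pi$. For
$F_n(t)=\ell_{h_n^1(t)}(\gamma)$ and $G_n(t)=\theta_n\ell_{h_n^2(t)}(\gamma)$
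we find
$$ |\dot F_n|\leq\tfrac12G_n~,\qquad|\dot G_n|\leq\tfrac12\theta_n^2F_n~. $$
The initial values converge, so $F_n+G_n$ is uniformly bounded by Gronwall's
lemma. It follows that $\dot G_n\to0$, and hence
$G_n\to\iota(\lambda,\gamma)$, uniformly. This is the second assertion of the
theorem.

The bounds on $F_n$, for all $\gamma$, keep the curves $h_n^1$ in a compact
subset of $\cT$. Theorem \ref{tm:estimate} gives
$$ 0\leq G_n(t)-\iota(\lambda_n(t),\gamma)\leq\theta_nF_n(t)~, $$
so $\lambda_n(t)\to\lambda$ uniformly in $t$. By (K1), in global coordinates on
$\cT$, equation \eqref{eq:ode} now reads
$$ \frac{d}{dt}h_n^1(t)=\frac12\,e_\lambda(h_n^1(t))+o(1)~, $$
with a uniform error. As $e_\lambda$ is smooth and $h_n^1(0)\to h$, Gronwall's
lemma shows that $h_n^1$ converges uniformly to the integral curve
$t\mapsto E_{t\lambda/2}(h)$. \qed

\subsection{Proof of Theorem \ref{tm:distances}}

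In the setting of Section \ref{sc:estimate}, let $M(p,r)$ be the
$\tilde\mu$-mass of the leaves which meet the closed disk of center $p$ and
radius $r$. We claim that
\begin{equation}\label{eq:delta}
\delta(p)\leq\coth r+M(p,r)~.
\end{equation}
Indeed, let $w\in T_p\Hyp^2$ be a unit vector and $x=\cosh r\,p+\sinh r\,w$.
Using \eqref{eq:B}, \eqref{eq:A} and \eqref{eq:Y} in turn,
$$ \sinh r\,\la X(p)-Y(p),w\ra-\cosh r\leq\la X(p)-Y(p),x\ra
\leq\la Y(x)-Y(p),x\ra\leq M(p,r)\sinh r~. $$

Now give the index $n$ to the objects attached to $(h,h_n^\star)$. By Theorem
\ref{tm:estimate}, $\theta_n\mu_n\to\lambda$. Let $p_n\to p$ and $q_n\to q$,
with $p,q$ outside the support of $\tilde\lambda$. After moving $p_n$ and $q_n$
by less than $1/n$ for both $h$ and $h_n^\star$, we may assume that they lie
outside the support of $\tilde\mu_n$. For small $r$, weak convergence gives
$$ \theta_nM_n(p_n,r)\to0~,\qquad\theta_nM_n(q_n,r)\to0~,\qquad
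\theta_n\iota(\tilde\mu_n,[p_n,q_n])\to\iota(\tilde\lambda,[p,q])~. $$
Proposition \ref{pr:segments} and \eqref{eq:delta} then yield
$\theta_nd_{h_n^\star}(p_n,q_n)\to\iota(\tilde\lambda,[p,q])$. \qed

\section{Convergence to complex earthquakes}\label{sc:complex}

Here we pass from real to complex parameters by Vitali's theorem. Two further
classical facts are needed. The holonomy map $\hol$, from $\cP$ to the space of
conjugacy classes of non-elementary representations in $\mathrm{PSL}_2(\C)$, is
a local biholomorphism (Hejhal, Earle, Hubbard; see \cite{dumas}). The complex
earthquake
$$ Q(t+is)=Gr_{s\lambda/2}(E_{-t\lambda/2}(h)) $$
is continuous for $s\geq0$ and holomorphic for $s>0$ \cite{mcmullen}.

\subsection{The holonomy of a complex landslide}

Extend $\sT_x$ complex linearly, with values in
$\mathfrak{so}(2,1)\otimes\C=\mathfrak{sl}_2(\C)$. The $1$-form
$v\mapsto\sT_x(\beta_\theta v-v)$ is $\Gamma$-equivariant and entire in
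$\theta$. It satisfies the Maurer--Cartan equation for real $\theta$, hence for
all $\theta$. Fix a lift of $\Gamma$ to $\mathrm{SL}_2(\C)$. Then
\eqref{eq:frame} and $g_\theta(o)=1$ define maps $g_\theta$ and representations
$\rho_\theta$ with values in $\mathrm{SL}_2(\C)$, which are entire in $\theta$.

\begin{lemma}\label{lm:complex}
The holonomy of $P_z(h,h^\star)$ is $\rho_{-z}$.
\end{lemma}

\begin{proof}
Embed $\Hyp^2$ in $\Hyp^3\subset\R^{3,1}$, with its constant unit normal
$\nu_0$ pointing to the upper half-plane of $\C P^1$. For $w\in T_x\Hyp^2$, the
element $-i\sT_x(Jw)$ is the infinitesimal rotation which kills $x$ and $Jw$
and sends $\nu_0$ to $w$. (To check the sign, take $x=i$ and $w=-1$ in the
upper half-plane. Then $\sT_x(Jw)$ generates $\zeta\mapsto e^{-t}\zeta$, so
$-i\sT_x(Jw)$ generates $\zeta\mapsto e^{it}\zeta$.)

Suppose first that $z=is$, and let $\sigma,\nu$ be as in the definition of
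$SGr_s$. Let $g(x)$ be the isometry of $\Hyp^3$ which sends $x$ to $\sigma(x)$,
$\nu_0$ to $\nu(x)$, and $\cosh(s/2)v$ to $d\sigma(v)$. Then $g^{-1}dg(v)$
sends $x$ to $(\cosh(s/2)-1)v$ and $\nu_0$ to $\sinh(s/2)bv$. It has no
component of rotation about $\nu_0$, because the Levi-Civita connection induced
by $\sigma$ is $\nabla$. Thus
$$ g^{-1}dg(v)=\sT_x\big((\cosh(s/2)-1)v-i\sinh(s/2)Jbv\big)
=\sT_x(\beta_{-is}v-v)~. $$
For $z=t+is$, construct $g$ in this way from the pair $L_{e^{-it}}(h,h^\star)$,
uniformized by $\dev_{-t}$. This pair has the same operators $\beta$. So the
map $x\mapsto g(\dev_{-t}x)\,g_{-t}(x)$ has logarithmic derivative
$$ \sT_x\big(\beta_{-t}(\beta_{-is}v-v)\big)+\sT_x(\beta_{-t}v-v)
=\sT_x(\beta_{-z}v-v)~, $$
and equals $g_{-z}$ up to a constant left factor. By construction it satisfies
the second identity of \eqref{eq:frame} for the holonomy of $P_z(h,h^\star)$.
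\end{proof}

In particular $P_z(h,h^\star)$ is holomorphic in $z$, which is Theorem 5.1 of
\cite{BMS}.

\subsection{Proof of Theorem \ref{tm:complex}}

Again the index $n$ refers to the pair $(h,h_n^\star)$. We first show that
$\theta_n\tr b_n$ is bounded in $L^1_{loc}(\Hyp^2)$. Put
$u_n(x)=\la X_n(x),x\ra$. From $dX_n=b_n$ we get $\tr b_n=\Delta u_n-2u_n$,
where $\Delta$ is now the Laplacian. By Lemma \ref{lm:max}, $u_n(x)$ is within
$1$ of $\la Y_n(x),x\ra$. As $\theta_n\mu_n\to\lambda$, the functions
$\theta_nu_n$ are locally uniformly bounded. So for each smooth compactly
supported $\chi\geq0$ the integrals
$\int\chi\,\theta_n\tr b_n=\int(\Delta\chi-2\chi)\,\theta_nu_n$ are bounded.

Fix $\gamma\in\Gamma\setminus\{1\}$ and consider the entire functions
$T_n(z)=\tr\rho_{n,-\theta_nz}(\gamma)$. Foliate a neighborhood of the axis of
$\gamma$ by equidistant curves. By Fubini's theorem, one of them contains an
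arc $\alpha_n$, from a point $x_n$ to $\gamma x_n$, which lies in a fixed
compact set and for which $\int_{\alpha_n}(1+\theta_n\tr b_n)$ is bounded
independently of $n$. Write $g=g_{n,-\theta_nz}$. For $z$ in a bounded set,
\eqref{eq:frame} gives $\|g^{-1}dg\|\leq C(1+\theta_n\tr b_n)$ along
$\alpha_n$, and also
$$ T_n(z)=\tr\big(g(x_n)^{-1}g(\gamma x_n)\gamma\big)~. $$
Hence the $T_n$ are locally uniformly bounded, by Gronwall's lemma.

By Theorem \ref{tm:limit}, $T_n(z)$ converges for real $z$ to the trace of
$\gamma$ in the holonomy of $Q(z)$, lifted continuously to $\mathrm{SL}_2(\C)$.
By Vitali's theorem the $T_n$ converge locally uniformly on $\C$. By uniqueness
of analytic continuation, the limit equals that trace on the whole closed upper
half-plane. Traces determine the topology on conjugacy classes of irreducible
representations \cite{CS}. So the maps $Q_n(z)=P_{\theta_nz}(h,h_n^\star)$
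satisfy $\hol\circ Q_n\to\hol\circ Q$ locally uniformly.

It remains to lift this convergence to $\cP$. Cut the segment $[0,z]$ into
finitely many closed pieces, each sent by $Q$ into an open set $O$ on which
$\hol$ is injective. Suppose that $Q_n\to Q$ at the initial point of a piece.
By uniqueness of lifts, $Q_n=(\hol|_O)^{-1}\circ\hol\circ Q_n$ on that piece
for large $n$, so $Q_n\to Q$ on all of it. Since $Q_n(0)=Q(0)$, induction on
the pieces gives $Q_n(z)\to Q(z)$. \qed

\section{Remarks on the estimate}\label{sc:remarks}

\subsection{Sharpness}

If $h^\star=h$, then $b=\Id$ and $\mu=0$, and the second inequality of Theorem
\ref{tm:estimate} is an equality. The coefficient of $\ell_h$ therefore cannot
be lowered.

\subsection{Flat spacetimes}

The map $X$ parameterizes a convex surface of curvature $-1$, with induced
metric $h^\star$, in the flat spacetime that Mess associates to $(h,\mu)$. The
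map $Y$ takes values in the initial singularity, which is the tree dual to
$\mu$. Lemma \ref{lm:max} places the surface between the singularity and the
level $1$ of the cosmological time. Theorem \ref{tm:estimate} then reflects the
growth of lengths towards the future. From this point of view, the upper bound
corresponds to the expansion of the cosmological flow \cite{BBZ}. The lower
bound corresponds to the monotonicity and convergence of length spectra in
\cite{belraouti1}, applied to the constant curvature foliation of \cite{BBZ}.
The matching of the two geodesics in Lemma \ref{lm:V} is what makes these
foliations unnecessary.

\begin{thebibliography}{99}

\bibitem{BBZ}
T.~Barbot, F.~B\'eguin, and A.~Zeghib, \emph{Prescribing Gauss curvature of
surfaces in 3-dimensional spacetimes, application to the Minkowski problem in
the Minkowski space}, Ann. Inst. Fourier \textbf{61} (2011), 511--591.

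\bibitem{belraouti1}
M.~Belraouti, \emph{Sur la g\'eom\'etrie de la singularit\'e initiale des
espaces-temps plats globalement hyperboliques}, Ann. Inst. Fourier \textbf{64}
(2014); arXiv:1201.3716.

\bibitem{belraouti2}
M.~Belraouti, \emph{Asymptotic behavior of Cauchy hypersurfaces in constant
curvature space-times}, Geom. Dedicata \textbf{190} (2017); arXiv:1503.06343.

\bibitem{bonahon}
F.~Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents},
Invent. Math. \textbf{92} (1988), 139--162.

\bibitem{BE}
F.~Bonsante and C.~El Emam, \emph{On immersions of surfaces into
$SL(2,\mathbb C)$ and geometric consequences}, Int. Math. Res. Not. (2022).

\bibitem{BMS}
F.~Bonsante, G.~Mondello, and J.-M. Schlenker, \emph{A cyclic extension of the
earthquake flow I}, Geom. Topol. \textbf{17} (2013), 157--234. Statements are
numbered here as in arXiv:1106.0525, version of June 2011.

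\bibitem{BS1}
F.~Bonsante and A.~Seppi, \emph{On Codazzi tensors on a hyperbolic surface and
flat Lorentzian geometry}, Int. Math. Res. Not. (2016); arXiv:1501.04922.

\bibitem{BS2}
F.~Bonsante and A.~Seppi, \emph{Spacelike convex surfaces with prescribed
curvature in $(2+1)$-Minkowski space}, Adv. Math. \textbf{304} (2017);
arXiv:1505.06748.

\bibitem{CB}
A.~Casson and S.~Bleiler, \emph{Automorphisms of surfaces after Nielsen and
Thurston}, London Math. Soc. Student Texts 9, Cambridge Univ. Press, 1988.

\bibitem{CS}
M.~Culler and P.~Shalen, \emph{Varieties of group representations and
splittings of 3-manifolds}, Ann. of Math. \textbf{117} (1983), 109--146.

\bibitem{dumas}
D.~Dumas, \emph{Complex projective structures}, Handbook of Teichm\"uller
theory, Vol.~II, Eur. Math. Soc., 2009, 455--508.

\bibitem{EM}
D.~B.~A. Epstein and A.~Marden, \emph{Convex hulls in hyperbolic space, a
theorem of Sullivan, and measured pleated surfaces}, Analytical and geometric
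aspects of hyperbolic space, Cambridge Univ. Press, 1987, 113--253.

\bibitem{FLP}
A.~Fathi, F.~Laudenbach, and V.~Po\'enaru, \emph{Travaux de Thurston sur les
surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem{K83}
S.~Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math.
\textbf{117} (1983), 235--265.

\bibitem{K85}
S.~Kerckhoff, \emph{Earthquakes are analytic}, Comment. Math. Helv.
\textbf{60} (1985), 17--30.

\bibitem{kobayashi}
S.~Kobayashi, \emph{The complex landslide flow and the method of integrable
systems}, arXiv:2404.13966.

\bibitem{labourie}
F.~Labourie, \emph{Surfaces convexes dans l'espace hyperbolique et
$\mathbb{CP}^1$-structures}, J. London Math. Soc. \textbf{45} (1992), 549--565.

\bibitem{mcmullen}
C.~McMullen, \emph{Complex earthquakes and Teichm\"uller theory}, J. Amer.
Math. Soc. \textbf{11} (1998), 283--320.

\bibitem{mess}
G.~Mess, \emph{Lorentz spacetimes of constant curvature}, Geom. Dedicata
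\textbf{126} (2007), 3--45.

\bibitem{schoen}
R.~Schoen, \emph{The role of harmonic mappings in rigidity and deformation
problems}, Complex geometry (Osaka, 1990), Dekker, 1993, 179--200.

\end{thebibliography}

\end{document}
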